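\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[top=1.5in, bottom=1in, left=0.9in, right=0.9in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newcommand{\referenza}{}
\newtheorem*{theorem*}{Theorem \referenza}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\hd}[1]{h_{\overline\partial}^{#1}}

\title{On Betti numbers and pluriclosed metrics of Oeljeklaus-Toma manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

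\begin{abstract}
We prove that an Oeljeklaus-Toma manifold, of any type and dimension, carries a pluriclosed metric if and only if $b_3=\binom{b_1}{3}+b_1$. More generally, we show that a manifold of type $(s,t)$ has the Betti numbers of the real $s$-torus in all degrees below $2+s/t$. We classify the manifolds for which this bound is attained and compute their cohomology: they come from relative norm one units over a totally real field, apart from one exceptional family with $s=t$. We also determine all the signatures with $s<t$ in which the pluriclosed equations have a solution of full degree.
\end{abstract}

\maketitle

\section*{Introduction}

Oeljeklaus-Toma manifolds \cite{OT} are compact non-K\"ahler manifolds attached to number fields. The simplest ones are the Inoue-Bombieri surfaces of type $S_M$. Both their cohomology and their special Hermitian metrics are governed by multiplicative relations among the conjugates of units, see \cite{io19, ot21, k20, o20, ados, dv}.

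\medskip

This paper studies which relations can occur, and what they say about {\em pluriclosed} metrics, the Hermitian metrics with $\partial\overline\partial\omega=0$. Throughout, $X(K,U)$ is the Oeljeklaus-Toma manifold of type $(s,t)$ given by a number field $K$ of degree $d=s+2t$, with $s\geq1$ real and $2t\geq2$ non-real embeddings, and by an admissible group of units $U$, see Section \ref{sec:ot}. Its first Betti number is $s$.

Otiman \cite{o20} translated the existence of a pluriclosed metric into equations on $U$, and proved that for type $(2,2)$ it is equivalent to $b_3=2$. Angella, Dubickas, Otiman and Stelzig showed that those equations force $s=t$. They also obtained a criterion in every dimension \cite[Theorem 17]{ados}: a pluriclosed metric exists if and only if $s=t$, $\hd{2,1}=s$, $\hd{1,2}=0$, $\hd{4,2}=\binom s2$, and the product $H^{2,1}_{\overline\partial}\times H^{2,1}_{\overline\partial}\to H^{4,2}_{\overline\partial}$ is onto. Our main result replaces this list by one equation between Betti numbers, with no assumption on the type.

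\renewcommand{\referenza}{\ref{thm:main}}
\begin{theorem*}
For an Oeljeklaus-Toma manifold $X(K,U)$ of type $(s,t)$, the following are equivalent:
\begin{enumerate}
\item $X(K,U)$ carries a pluriclosed metric;
\item $b_3=\binom{b_1}{3}+b_1$;
\item $K$ is a cubic extension of a totally real field $F$, and $N_{K/F}(U)=1$;
\item $s=t$, $\hd{2,1}=s$ and $\hd{1,2}=0$.
\end{enumerate}
For a given $s$, the condition $\hd{1,2}=0$ can be dropped from {\rm(4)} if and only if $12\nmid s$.
\end{theorem*}

The last sentence settles how far another criterion for type $(2,2)$ in \cite{o20}, namely $\hd{2,1}=s$, extends. It holds for $s=t\leq11$ and first fails in complex dimension $24$.

\medskip

Theorem \ref{thm:main} is the degree three case of results valid in all degrees. The manifold $X(K,U)$ fibres over the real $s$-torus and satisfies $b_k\geq\binom sk$. Equality was known for $k\leq2$ \cite{OT, apv}. In Theorem \ref{thm:range} we prove that
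$$ b_k=\binom sk \qquad\text{for all } k<2+\frac st. $$
When $s\geq2t$, the same theorem describes the first classes beyond this range in terms of subfields of $K$.

The bound is attained whenever $t$ divides $s$, and we find all the manifolds attaining it. We say that $(K,U)$ is {\em of norm type} if $K$ has a totally real subfield $F$ of degree $t$ with $N_{K/F}(U)=1$. This includes all pairs with $t=1$, which are the locally conformally K\"ahler ones \cite{OT, dv}. There is just one further family, which we call {\em exceptional}, see Section \ref{subsec:extremal}. Its smallest members have type $(3,3)$, and one of them has $K=\Q(\sqrt[3]2,\cos\frac{2\pi}7)$.

\renewcommand{\referenza}{\ref{thm:extremal}}
\begin{theorem*}
Let $X(K,U)$ be of type $(s,t)$, and assume that $m=2+s/t$ is an integer. Then $b_m>\binom sm$ if and only if one of the following holds:
\begin{enumerate}
\item $(K,U)$ is of norm type, in which case
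$$\sum_k b_k\xi^k=(1+\xi)^s(1+\xi^m)^t,\qquad \sum_{p,q}\hd{p,q}\xi^p\eta^q=(1+\eta)^s(1+\xi^{m-1}\eta)^t;$$
\item $(K,U)$ is exceptional, in which case $s=t$ is a multiple of $3$ and
$$\sum_k b_k\xi^k=(1+\xi)^s(1+6\xi^3+6\xi^6+\xi^9)^{s/3}.$$
\end{enumerate}
\end{theorem*}

Table \ref{table:b3} lists the consequences for the third Betti number.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
{\bfseries type} & $b_3-\binom s3$ & {\bfseries pluriclosed} & {\bfseries ref.}\\
\hline\hline
$s>t$ & $0$ & no & Thm.~\ref{thm:range}\\
\hline
$s=t$, norm type & $s$ & yes & Thm.~\ref{thm:extremal}\\
$s=t$, exceptional & $2s$ & no & Thm.~\ref{thm:extremal}\\
$s=t$, all other pairs & $0$ & no & Thm.~\ref{thm:extremal}\\
\hline
$s<t$ & $0$, or at least $d/3>s$ & no & Eq.~\eqref{eq:count}\\
\hline\hline
\end{tabular}
\medskip
\caption{The third Betti number of an Oeljeklaus-Toma manifold.}\label{table:b3}
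\end{table}

Finally, we consider the equations of \cite{o20} for $s<t$, that is,
\begin{equation}\label{eq:skt}
\sigma_j(u)|\sigma_{s+j}(u)|^2=1\quad(1\leq j\leq s),\qquad\qquad |\sigma_{s+j}(u)|=1\quad(s<j\leq t).
\end{equation}
By \cite[Theorem 2]{ados}, a group of solutions has rank less than $s$ (see also \cite[Theorem A.3]{kan1}), and the least degree $d$ in which a solution can generate $K$ is $12$. We obtain the optimal rank and all the signatures.

\renewcommand{\referenza}{\ref{thm:units}}
\begin{theorem*}
Let $1\leq s<t$. A number field of signature $(s,t)$ generated by a unit satisfying \eqref{eq:skt} exists if and only if $s$ is even and $t\equiv s\pmod 3$. In any field of signature $(s,t)$, a group of units satisfying \eqref{eq:skt} has rank at most $s/2$. This rank is attained in each of the signatures just listed.
\end{theorem*}

Moving a relation by a Galois automorphism is a familiar tool in this subject \cite{v, dv, ados, kan1}. Galois orbits and blocks of embeddings are also used in \cite{oel} for a different problem, on Cousin groups. Here we average the number of non-real embeddings over the whole orbit of a relation, and analyse the case of equality by means of a labelled graph.

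\bigskip

Section \ref{sec:ot} fixes the notation and proves the averaging inequality. Section \ref{sec:metric} deals with the arithmetic of the pluriclosed equations. Section \ref{sec:cohom} contains the results on cohomology and ends with the proof of Theorem \ref{thm:main}.

\section{The class of Oeljeklaus-Toma manifolds}\label{sec:ot}

\subsection{Construction}
Let $K$ be a number field of signature $(s,t)$, with $s,t\geq1$, and put $d=s+2t$. Label its embeddings so that $\sigma_1,\dots,\sigma_s$ are real and $\sigma_{s+t+j}=\overline\sigma_{s+j}$ for $1\leq j\leq t$. A subgroup $U$ of the group $\mathcal O_K^{*,+}$ of totally positive units is {\em admissible} if $u\mapsto(\log\sigma_1(u),\dots,\log\sigma_s(u))$ maps it isomorphically onto a full lattice of $\R^s$. The group $\mathcal O_K\rtimes U$ then acts affinely on $\mathbb H^s\times\C^t$ through the embeddings in
$$\Phi:=\{\sigma_1,\dots,\sigma_{s+t}\}.$$
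The quotient is a compact complex manifold $X(K,U)$ \cite{OT}. Any choice of one embedding from each conjugate pair may be used for $\Phi$. It affects the complex structure but not the smooth manifold, see \cite{kan2}.

\subsection{Relations among the embeddings}
Let $\Sigma$ be the set of the $d$ embeddings of $K$. The Galois group $G$ of the normal closure of $K$ in $\C$ acts transitively on $\Sigma$. Let $c\in G$ be complex conjugation, and write $\bar x=cx$. For $I\subseteq\Sigma$, let $\nu(I)$ be the number of non-real elements of $I$.

Fix a subgroup $U\subseteq\mathcal O_K^{*,+}$. A {\em relation} of {\em length} $m$ is a set $I\subseteq\Sigma$ of $m$ elements such that $\prod_{x\in I}x(u)=1$ for all $u\in U$. Let $\rho_m$ be the number of these. As $G$ permutes them, every embedding lies in the same number $r_m$ of them, and
\begin{equation}\label{eq:count}
m\rho_m=r_m d .
\end{equation}
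The $G$-invariant partitions of $\Sigma$ are the partitions into fibres of the restriction to a subfield. Hence:

\begin{lemma}\label{lem:subfield}
If $r_m=1$, the relations of length $m$ are the fibres over a subfield $F$ with $[K:F]=m$ and $N_{K/F}(U)=1$. Conversely, the fibres over any subfield $F$ with $N_{K/F}(U)=1$ are relations. A subfield is totally real if and only if all the fibres over it are $c$-stable. \qed
\end{lemma}

We shall also need rational exponents. Let $R\subseteq\Q^\Sigma$ be the span of the integer valued $f$ such that $\prod_x x(u)^{f(x)}=1$ for all $u\in U$. It is $G$-stable, and it contains the characteristic function $\one_I$ of each relation $I$, in particular $\one_\Sigma$. Put $V=\Q^\Sigma/R$, and let $v_x\in V$ be the class of $\one_{\{x\}}$, so that $gv_x=v_{gx}$.

In the rest of this section $U$ is admissible. This implies:
\begin{equation}\label{eq:indep}
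\text{the vectors $v_a$, with $a\in\Sigma$ real, are linearly independent.}
\end{equation}

The first part of the next lemma is in \cite[Proposition 2.4]{apv}, and the second is a variant of \cite[Lemma 1.6]{OT}.

\begin{lemma}\label{lem:distinct}
We have $\rho_1=\rho_2=0$. If $s\geq t$, the vectors $v_x$, $x\in\Sigma$, are pairwise distinct.
\end{lemma}

\begin{proof}
The equivalence relation $v_x=v_y$ is $G$-invariant, so its classes have a common size $e$. By \eqref{eq:indep}, a class has at most one real element. The class of a real element is $c$-stable, so $e$ is odd. Hence every $c$-stable class has a real element.

A relation of length $1$ or $2$ can be moved by $G$ so as to contain a real $a$. Then either $v_a=0$, or $v_a=-v_y$ for some $y$. In the second case $v_y$ is fixed by $c$, so $v_y=v_{a'}$ with $a'$ real. Both cases contradict \eqref{eq:indep}.

Since $\sum_x v_x=0$, \eqref{eq:indep} shows that some class has no real element. Thus $d\geq e(s+1)$. If $s\geq t$, then $d\leq3s$, so $e<3$, and $e=1$.
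\end{proof}

\begin{lemma}\label{lem:average}
Assume $s\geq t$, and let $I$ be the support of a non-zero $f\in R$. Then $\nu(I)\geq2$ and $|I|\geq d/t$. If $|I|=d/t$, then $\nu(I)=2$.
\end{lemma}

\begin{proof}
By \eqref{eq:indep}, $\nu(I)\neq0$. If $x$ were the only non-real element of $I$, then $f-cf\in R$ would give $v_x=v_{\bar x}$, against Lemma \ref{lem:distinct}. So $\nu(I)\geq2$. The same applies to each $gf$, and by transitivity
$$2\leq\frac1{|G|}\sum_{g\in G}\nu(gI)=\frac{2t}{d}\,|I| .$$
Equality forces every term of the average to be $2$.
\end{proof}

The following argument appears in the pluriclosed case in \cite{o20, ados}.

\begin{lemma}\label{lem:unions}
Suppose that $\Sigma$ is a disjoint union of relations $T_1,\dots,T_t$, each made of one conjugate pair $\{x_j,\bar x_j\}$ and at least one real embedding. Then every relation is a union of some of the $T_j$.
\end{lemma}

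\begin{proof}
Let $I$ be a relation and $f=\one_I+\one_{cI}$. The element $f-\sum_jf(x_j)\one_{T_j}$ of $R$ is supported on real embeddings, so it vanishes. Thus $f$ is constant on each $T_j$. At a real embedding $f$ equals $0$ or $2$, so $T_j$ is disjoint from $I$ or contained in it.
\end{proof}

\section{Arithmetic of the pluriclosed condition}\label{sec:metric}

We start from the known criterion.

\begin{theorem}[{\cite[Theorem 1.1]{o20}, \cite[Corollary 3]{ados}}]\label{thm:known-skt}
The manifold $X(K,U)$ carries a pluriclosed metric if and only if $s=t$ and, after relabelling, $\sigma_j(u)|\sigma_{s+j}(u)|^2=1$ for all $u\in U$ and $1\leq j\leq s$.
\end{theorem}

Examples were given by Toma for $s=2$, see \cite{o20}, and by Dubickas for every $s$ \cite{dub}. We first describe all of them, as a special case of the pairs of norm type. For a subfield $F\subseteq K$, put
$$U_F:=\{u\in\mathcal O_K^{*,+}:N_{K/F}(u)=1\}.$$

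\begin{proposition}\label{prop:norm}
Let $F\subseteq K$ be totally real of degree $t$. Then $U_F$ contains an admissible group if and only if exactly one complex place of $K$ lies above each place of $F$. In that case the admissible subgroups of $U_F$ are its subgroups of finite index.
\end{proposition}

\begin{proof}
If $U\subseteq U_F$ is admissible, the $t$ fibres over $F$ are $c$-stable relations. By \eqref{eq:indep} each contains a conjugate pair, and hence exactly one.

Conversely, assume the condition on the places. The norm maps $\mathcal O_K^*$ onto a subgroup of finite index of $\mathcal O_F^*$, so $U_F$ has rank $(s+t-1)-(t-1)=s$. On $U_F$, the logarithms at the complex places are linear functions of those at the real places. By Dirichlet's theorem the latter therefore embed $U_F$ in $\R^s$ as a full lattice.
\end{proof}

By weak approximation, there is a monic polynomial over $F$ of any given degree which is Eisenstein at some prime and has a prescribed signature at each real place. So pairs of norm type exist over every totally real $F$, with any $[K:F]\geq3$. Equivalently, they exist for every type $(s,t)$ with $t\mid s$.

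\begin{corollary}\label{cor:cubic}
The manifold $X(K,U)$ carries a pluriclosed metric if and only if $K$ is a cubic extension of a totally real field $F$ with $N_{K/F}(U)=1$. Equivalently, $s=t$ and $(K,U)$ is of norm type.
\end{corollary}

\begin{proof}
In the pluriclosed case, Theorem \ref{thm:known-skt} and Lemma \ref{lem:unions} show that the relations of length $3$ are exactly the triples $\{\sigma_j,\sigma_{s+j},\overline\sigma_{s+j}\}$. Lemma \ref{lem:subfield} provides $F$. Conversely, each fibre over $F$ is a $c$-stable relation of length $3$. By \eqref{eq:indep} it consists of a real embedding and a conjugate pair. So $s=t=[F:\Q]$, and Theorem \ref{thm:known-skt} applies.
\end{proof}

We turn to the case $s<t$. The shape of the cubic polynomial in Step 3 below is taken from the example of degree $12$ in \cite{ados}.

\begin{theorem}\label{thm:units}
Let $1\leq s<t$. A number field of signature $(s,t)$ generated by a unit satisfying \eqref{eq:skt} exists if and only if $s$ is even and $t\equiv s\pmod 3$. In any field of signature $(s,t)$, a group of units satisfying \eqref{eq:skt} has rank at most $s/2$. This rank is attained in each of the signatures just listed.
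\end{theorem}

\begin{proof}
Let $U\neq1$ be a group of units satisfying \eqref{eq:skt}. Its elements are totally positive, so $U$ is torsion-free and the vectors $v_x\in V$ are non-zero. Choose a $G$-invariant Euclidean norm on $V\otimes\R$ with $\|v_x\|=1$ for all $x$. Call $\sigma_{s+j}$ and $\overline\sigma_{s+j}$ {\em paired} if $j\leq s$, and {\em unimodular} if $j>s$. For $P=(1+c)/2$, the equations \eqref{eq:skt} give
$$\|Pv_x\|=1,\ \tfrac12,\ 0\qquad\text{for $x$ real, paired, unimodular, respectively.}$$
For unimodular $x$, the set $\{x,\bar x\}$ is a relation. By transitivity, every $x\in\Sigma$ thus lies in a relation $\{x,x^*\}$. Since $v_{x^*}=-v_x$, the embeddings $x$ and $x^*$ are of the same kind.

\smallskip
{\em Step 1: the rank.} The set of the $v_a$ with $a$ real is stable under negation, so it consists of at most $s/2$ pairs of opposite vectors. Hence the real logarithms map $U$ into a subspace of $\R^s$ of dimension at most $s/2$. By \eqref{eq:skt} they determine all the other logarithms linearly, so this map is injective with discrete image. Thus $U$ has rank at most $s/2$.

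\smallskip
{\em Step 2: necessity.} Let $U=\langle u\rangle$ with $K=\Q(u)$. The real conjugates of $u$ come in pairs of distinct reciprocal numbers, so $s$ is even.

Call {\em triples} the $G$-translates of the relations $\{\sigma_j,\sigma_{s+j},\overline\sigma_{s+j}\}$, $j\leq s$. We claim that if $\{x,y,z\}$ is a triple and $z$ is unimodular, then so are $x$ and $y$. Since $Pv_x=-Pv_y$, they are of the same kind. If they were real, we would get $v_z=0$. Suppose they are paired. Then $x^*$ is paired and $|x^*(u)|=|y(u)|$. The numbers $\sigma_j(u)$ are distinct, so the modulus at $u$ determines a paired embedding up to conjugation. Therefore $v_y=-v_x$ or $v_y=-v_{\bar x}$, that is, $v_z=0$ or $v_z=v_{\bar x}-v_x$. But $\|v_{\bar x}-v_x\|^2=4-\|2Pv_x\|^2=3$, while $\|v_z\|=1$. This proves the claim.

Consider the equivalence relation on $\Sigma$ generated by lying in a common triple. It is $G$-invariant, so its classes have a common size $e$. By the claim, the $2(t-s)$ unimodular embeddings form a union of classes. Every other class is a union of some of the $s$ original disjoint triples. So $3\mid e$ and $e\mid 2(t-s)$, whence $3\mid t-s$.

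\smallskip
{\em Step 3: existence.} Write $s=2j$ and $t=s+3l$, with $j,l\geq1$. Take a totally real field $F$ of degree $j+l$, and $E=F(\sqrt\Delta)$ with $\Delta$ positive at exactly $j$ places. Let $\iota$ be the non-trivial automorphism of $E/F$, and fix a real embedding $\tau_0$ of $E$. By Dirichlet's theorem there is a unit $\theta\in E$ with $\tau_0(\theta)>1$ and $|\tau(\theta)|<1$ for all other embeddings $\tau$. For large $N$, put $A=\theta^N$ and
$$p(T)=T^3-AT^2+\iota(A)T-1 .$$
We locate the roots of its conjugates $p^\tau$, writing $\alpha=\tau(A)$ and $\beta=\tau\iota(A)$.
\begin{itemize}
\item If $\tau$ is non-real, then $\beta=\bar\alpha$ and $|\alpha|<1$. We have
$$e^{-3i\varphi/2}p^\tau(e^{i\varphi})=2i\big(\sin(3\varphi/2)-\operatorname{Im}(\alpha e^{i\varphi/2})\big).$$
The bracket alternates in sign at $\varphi=\pi/3,\pi,5\pi/3,7\pi/3$. So all three roots have modulus $1$.
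\item If $\tau=\tau_0$, then $\alpha\to+\infty$ and $\beta\to0$ as $N\to\infty$. The discriminant $\alpha^2\beta^2-4\alpha^3-4\beta^3+18\alpha\beta-27$ is negative, and $p^\tau(\alpha-1)<0$. So there is one real root $u_0>\alpha-1$, and two non-real roots of modulus $u_0^{-1/2}$.
\item If $\tau=\tau_0\iota$, the roots are the inverses of the previous ones.
\item For any other real $\tau$, $p^\tau$ tends to $T^3-1$. It has one real root, and its roots have modulus at most $2$.
\end{itemize}
Suppose that $p$ has a root $u\in E$. Then $w=A-u$ is an algebraic integer, and $|\tau_0(w)|\leq2u_0^{-1/2}$. Also $|\tau(w)|\leq3$ for every other $\tau$; for $\tau=\tau_0\iota$ this holds because $\tau(u)$ is the real root $u_0^{-1}$. For large $N$, the norm of $w$ has modulus less than $1$, so $w=0$. This is absurd, as $|\tau(A)|<1=|\tau(u)|$ for non-real $\tau$.

So $p$ is irreducible over $E$. Let $K=E(u)$ with $p(u)=0$. This field has signature $(2j,2j+3l)=(s,t)$. The unit $u$ satisfies \eqref{eq:skt}, because the roots of each $p^\tau$ have product $1$. It generates $K$ over $\Q$, because only one embedding sends it to $u_0$.

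\smallskip
{\em Step 4: the rank $s/2$ is attained.} Since $p^\iota(T)=-T^3p(1/T)$, we can extend $\iota$ to $K$ by $\iota(u)=u^{-1}$. For unimodular $x$ we have $x\iota=\bar x$, as both agree on $u$. Hence all the units $w$ with $N_{K/E}(w)=w\,\iota(w)=1$ satisfy \eqref{eq:skt}. By Dirichlet's theorem, the rank of this group is the dimension of the space of $(y_x)\in\R^\Sigma$ with $y_{\bar x}=y_x$, $y_{x\iota}=-y_x$, and zero sum on each fibre over $E$. Such a vector vanishes at the unimodular embeddings, and has one free parameter for each pair $\{\tau,\tau\iota\}$ of real embeddings of $E$. The rank is therefore $j$.
\end{proof}

\section{Cohomological properties}\label{sec:cohom}

From now on $U$ is admissible. A relation has {\em type} $(p,q)$ if it has $p$ elements in $\Phi$ and $q$ outside $\Phi$. Let $\rho_{p,q}$ be the number of such relations. We rely on the following formulas of Istrati-Otiman and Otiman-Toma; for the second, see also Kasuya \cite{k20}.

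\begin{theorem}[{\cite[Theorem 3.1]{io19}, \cite[Theorem 4.5]{ot21}}]\label{thm:known-cohom}
The Betti and Hodge numbers of $X(K,U)$ are given by
$$\sum_kb_k\xi^k=(1+\xi)^s\sum_m\rho_m\xi^m,\qquad\sum_{p,q}\hd{p,q}\xi^p\eta^q=(1+\eta)^s\sum_{p,q}\rho_{p,q}\xi^p\eta^q .$$
\end{theorem}

Since $\rho_0=1$ and $\rho_1=\rho_2=0$, we have in particular
\begin{equation}\label{eq:low}
b_1=s,\qquad b_3=\binom s3+\rho_3,\qquad \hd{2,1}=\rho_{2,1},\qquad\hd{1,2}=\rho_{1,2}.
\end{equation}

\subsection{Betti numbers in low degree}

\begin{theorem}\label{thm:range}
Let $X(K,U)$ be of type $(s,t)$.
\begin{enumerate}
\item We have $\rho_m=0$ for $0<m<2+s/t$. Hence $b_k=\binom sk$ for $k<2+s/t$.
\item Assume that $s\geq2t$ and $0<m<\frac54(2+s/t)$, or that $s\geq6t$ and $0<m<\frac32(2+s/t)$. Then either $\rho_m=0$, or the relations of length $m$ are the $d/m$ fibres over a subfield $F$ with $N_{K/F}(U)=1$.
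\end{enumerate}
In particular, let $s\geq2t$ and $m=\lceil2+s/t\rceil$. Then $b_m=\binom sm+\frac dm$ if $K$ has a subfield $F$ with $[K:F]=m$ and $N_{K/F}(U)=1$, and $b_m=\binom sm$ otherwise.
\end{theorem}

\begin{proof}
Note that $2+s/t=d/t$. Part (1) follows from Lemma \ref{lem:average} if $s\geq t$, and from $\rho_1=\rho_2=0$ if $s<t$. The last assertion follows from (1), (2) and Lemma \ref{lem:subfield}, since $\lceil d/t\rceil<d/t+1\leq\frac54\,d/t$.

For (2), assume $s\geq2t$ and $r_m\geq2$. In what follows, $I$ runs over the relations of length $m$. By \eqref{eq:count}, the mean value of $\nu(I)$ is $2tm/d$. By Lemma \ref{lem:subfield}, it suffices to show that this mean is at least $5/2$, and at least $3$ if $s\geq6t$.

If $I\neq cI$, the support of $\one_I-\one_{cI}\in R$ consists of at most $2\nu(I)$ embeddings, all non-real. By Lemma \ref{lem:average} it has at least $d/t\geq4$ elements. Equality is then excluded by the same lemma, so $2\nu(I)>d/t$. Thus $I$ is $c$-stable whenever $\nu(I)=2$. If $s\geq6t$, it is $c$-stable whenever $\nu(I)\leq4$.

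Call $I$ {\em small} if $\nu(I)=2$. Two small relations with a common non-real element have the same non-real part, so they coincide by \eqref{eq:indep}. Let $n_0$ be the number of small relations, and call their $2n_0$ non-real elements {\em marked}. Let $\mu(I)$ be the number of marked elements of $I$. Each marked element lies in $r_m-1\geq1$ relations that are not small, so
\begin{equation}\label{eq:marked}
2n_0\leq\sum_{I\text{ not small}}\mu(I).
\end{equation}

By \eqref{eq:indep} there is a $c$-invariant linear form $\psi$ on $V$ with $\psi(v_a)=1$ for all real $a$. For marked $x$ we have $\psi(v_x)=-(m-2)/2$. If all the non-real elements of $I$ are marked, then
$$0=\sum_{x\in I}\psi(v_x)=m-\nu(I)-\nu(I)\frac{m-2}2=m\Big(1-\frac{\nu(I)}2\Big),$$
and $I$ is small. Hence a relation that is not small has $\nu(I)\geq3$ and $\mu(I)\leq\nu(I)-1\leq4\nu(I)-10$. A small relation has $4\nu(I)-10=-2$. So \eqref{eq:marked} gives $\sum_I(4\nu(I)-10)\geq0$, and the mean is at least $5/2$.

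Now let $s\geq6t$, and let $I$ not be small. Then $\nu(I)\geq4$, and we claim that $\mu(I)\leq2\nu(I)-6$. For $\nu(I)\geq5$ this follows from $\mu(I)\leq\nu(I)-1$. For $\nu(I)=4$, the set $I$ is $c$-stable, so $\mu(I)$ is even and at most $3$. Now \eqref{eq:marked} gives $\sum_I(2\nu(I)-6)\geq0$, and the mean is at least $3$.
\end{proof}

\begin{remark}
The constant $3/2$ is optimal. Let $F=F_1F_2$ be the compositum of two distinct real quadratic fields. Let $K/F$ have degree $b\geq6$, with one complex place above each of three places of $F$ and none above the fourth. Then $t=3$ and $s=4b-6\geq6t$. The logarithms of $U=U_{F_1}\cap U_{F_2}$ form a lattice in the $s$-dimensional space where the sums over the four fibres over $F$ have the form $(y,-y,-y,y)$. In this space the real coordinates determine $y$, through the totally real fibre, and then all the other coordinates. So $U$ is admissible. The fibres over $F_1$ and $F_2$ give four relations of length $m=2b=\frac32\,d/t$, whereas $d/m=2$.

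We do not know whether the last assertion of Theorem \ref{thm:range} also holds for $t<s<2t$.
\end{remark}

\subsection{The extremal manifolds}\label{subsec:extremal}
We call $(K,U)$ {\em exceptional} if there are
\begin{itemize}
\item a totally real subfield $F\subset K$ with $[K:F]=9$,
\item a totally imaginary quadratic extension $E/F$, and
\item a cubic extension $L/E$ inside the field $KE=K\otimes_FE$,
\end{itemize}
such that $N_{KE/L}(U)=1$ and $\iota(L)\neq L$, where $\iota$ is the non-trivial automorphism of $KE/K$.

\begin{lemma}\label{lem:grid}
The pair $(K,U)$ is exceptional if and only if $\Sigma$ can be partitioned into $3\times3$ arrays in such a way that $c$ transposes each array, and the rows and columns of the arrays form a $G$-stable set of relations. In that case $s=t=3[F:\Q]$.
\end{lemma}

\begin{proof}
Let $(K,U)$ be exceptional. The degree of $L\,\iota(L)$ over $E$ divides $9$ and exceeds $3$, so $KE=L\otimes_E\iota(L)$. Fix an embedding of $F$ and an extension $\tau$ of it to $E$. Each $x\in\Sigma$ above it extends uniquely to an embedding $\tilde x$ of $KE$ above $\tau$. The map
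$$x\longmapsto\big(\tilde x|_L,\ (c\tilde x\iota)|_L\big)$$
is a bijection onto the ordered pairs of embeddings of $L$ above $\tau$. This defines an array. The extension of $\bar x$ is $c\tilde x\iota$, so $c$ transposes the array. The rows and columns of all the arrays are exactly the restrictions to $K$ of the fibres of $KE$ over $L$. So they are relations and are permuted by $G$. Each array has three real and six non-real entries.

Conversely, suppose that there are $k$ arrays as in the statement, and call their rows and columns {\em lines}. The group $G$ permutes the arrays, and also the $2k$ classes of parallel lines. Identify $K$ with its image under a real embedding $a$. The element $c$ fixes $a$ and exchanges the two lines $\ell,\ell'$ through $a$. So $G$ is transitive on incident point-line pairs, and the stabilizer $G_\ell$ is transitive on $\ell$.

Let $F\subset E\subset L$ be the fixed fields of the stabilizers of the array of $a$, of the class of $\ell$, and of $\ell$. They have degrees $k$, $2k$, $6k$, and $F\subset K$. Since $c$ fixes every array and no class, $F$ is totally real and $E$ is totally imaginary. An element fixing $a$ and the class of $\ell$ fixes $\ell$, so $L\subset KE$. Moreover $N_{KE/L}(u)=\prod_{x\in\ell}x(u)=1$ for $u\in U$. Finally $\iota$ is the restriction of $c$, so $\iota(L)$ is the fixed field of $G_{\ell'}$. We have $G_{\ell'}\neq G_\ell$, because $G_\ell\cap G_{\ell'}$ fixes $a$ and $G_\ell$ does not.
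\end{proof}

\begin{theorem}\label{thm:extremal}
Let $X(K,U)$ be of type $(s,t)$, and assume that $m=2+s/t$ is an integer. Then $b_m>\binom sm$ if and only if one of the following holds:
\begin{enumerate}
\item $(K,U)$ is of norm type, in which case
$$\sum_k b_k\xi^k=(1+\xi)^s(1+\xi^m)^t,\qquad \sum_{p,q}\hd{p,q}\xi^p\eta^q=(1+\eta)^s(1+\xi^{m-1}\eta)^t;$$
\item $(K,U)$ is exceptional, in which case $s=t$ is a multiple of $3$ and
$$\sum_k b_k\xi^k=(1+\xi)^s(1+6\xi^3+6\xi^6+\xi^9)^{s/3}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
{\em Step 1: the cohomology in the two cases.} For norm type, the $t$ fibres over $F$ are relations of type $(m-1,1)$, by Proposition \ref{prop:norm}. By Lemma \ref{lem:unions}, the relations are the unions of fibres. Theorem \ref{thm:known-cohom} gives the formulas in (1), which for $m=3$ are those of \cite[Theorem 15]{ados}.

In the exceptional case, let $R_0\subseteq R$ be the $G$-stable subspace spanned by the rows and columns. By \eqref{eq:indep}, a $c$-invariant element of $R$ is determined by its values at the $t$ conjugate pairs. The sums of the $i$-th row and the $i$-th column of each array are $t$ independent $c$-invariant elements of $R_0$. So $R_0$ contains all the $c$-invariant elements of $R$. Let $W$ be the orthogonal complement of $R_0$ in $R$, for the standard scalar product of $\Q^\Sigma$. Then $c$ acts on $W$ as $-1$, so all the elements of $W$ vanish at the real embeddings. As $W$ is $G$-stable, $W=0$.

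Thus, on each array, the characteristic function of a relation has the form $(i,j)\mapsto\alpha_i+\beta_j$. Its values are $0$ and $1$, so $\alpha$ or $\beta$ is constant. Hence the relations are the sets meeting each array in a union of rows or a union of columns. This gives the formula in (2). In both cases $b_m>\binom sm$.

\smallskip
{\em Step 2: reduction to $m=3$.} Assume now $b_m>\binom sm$. By Theorem \ref{thm:range}(1), this means $r:=r_m\geq1$. Since $m$ is an integer, $s\geq t$. By Lemma \ref{lem:average}, each relation of length $m$ has exactly two non-real elements.

If $r=1$, these relations are the fibres over a subfield of degree $d/m=t$. Each fibre has a real element, so it is $c$-stable, and $(K,U)$ is of norm type. If $m\geq4$, then $r=1$ by Theorem \ref{thm:range}(2). So we may assume $m=3$, $s=t$ and $r\geq2$.

\smallskip
{\em Step 3: a labelled graph.} Call the relations of length $3$ {\em lines}. Each has exactly one real point. By Lemma \ref{lem:distinct}, two lines share at most one point. Let $\Gamma$ be the graph on the non-real embeddings which has an edge $xy$, with label $a$, for each line $\{a,x,y\}$ with $a$ real. It is simple and $r$-regular, each label occurs on exactly $r$ edges, and $c$ acts on $\Gamma$ preserving the labels.

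The vectors $v_x-v_{\bar x}$, for non-real $x$, are non-zero. Choose a linear form on $V$ vanishing on none of them, and let $\varepsilon(x)=\pm1$ be its sign on $v_x-v_{\bar x}$. Then $\varepsilon(\bar x)=-\varepsilon(x)$. For an edge $xy$ we have $(v_x-v_{\bar x})+(v_y-v_{\bar y})=0$, so $\varepsilon(y)=-\varepsilon(x)$.

Let $C$ be a component of $\Gamma$, and let $a$ be a label occurring in $C$. We claim that
\begin{itemize}
\item[$(*)$] all $r$ edges labelled $a$ lie in $C$, the component $C$ is $c$-stable, and every path from a vertex $x\in C$ to $\bar x$ uses the label $a$.
\end{itemize}
By \eqref{eq:indep} there is a $c$-invariant linear form $\lambda$ on $V$ with $\lambda(v_a)=1$ and $\lambda(v_{a'})=0$ for real $a'\neq a$. Put $h(x)=\varepsilon(x)\lambda(v_x)$, so that $h(\bar x)=-h(x)$. For an edge $xy$ with $\varepsilon(x)=1$,
$$h(y)=\begin{cases}h(x)+1&\text{if its label is }a,\\ h(x)&\text{otherwise.}\end{cases}$$
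Let $h_0$ be the value of $h$ at the positive end of some edge of $C$ labelled $a$, and put $S=\{x\in C:h(x)\leq h_0\}$. Let $S^\pm$ be the sets of positive and negative vertices of $S$. All the neighbours of a vertex of $S^-$ lie in $S$. So the number of edges leaving $S$ is $r(|S^+|-|S^-|)$. It is not zero, so it is at least $r$.

The values of $h$ on $C$ lie in $h_0+\mathbb Z$. Thus each edge leaving $S$ is labelled $a$ and joins the levels $h_0$ and $h_0+1$. These edges must then be all the $r$ edges labelled $a$. It follows that $C$ is $c$-stable and that $h$ takes just these two values on $C$. As $h(\bar x)=-h(x)$, the values are $\pm\frac12$, and $h(\bar x)\neq h(x)$. This proves $(*)$.

\smallskip
{\em Step 4: the components are cycles.} Let $k$ be the number of labels in $C$. By $(*)$, $C$ has $kr$ edges, hence $2k$ vertices. Since $r\geq2$, we have $k\geq2$. Let $l$ be the least distance between two conjugate vertices of $C$. By $(*)$, $l\geq k$.

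Choose a path $x_0,\dots,x_l=\bar x_0$ of length $l$, and continue it to a closed walk by $x_{l+i}=\bar x_i$. The vertices $x_0,\dots,x_{2l-1}$ are distinct: an equality $x_i=\bar x_j$ with $0\leq i,j<l$ would put $x_j$ and $\bar x_j$ at distance less than $l$. So $l=k$, and we have a cycle through all the vertices of $C$, on which conjugate vertices are opposite. A chord would bring two opposite vertices to distance less than $k$. Hence $C$ is this cycle and $r=2$. Opposite edges are conjugate, so they have the same label. Finally, $k$ is odd, because $\varepsilon$ alternates along the cycle and $\varepsilon(x_k)=-\varepsilon(x_0)$.

\smallskip
{\em Step 5: the cycles are hexagons.} Each point of $\Sigma$ lies on exactly two lines. So we can form a graph $\Gamma^*$ whose vertices are the lines and whose edges are the points of $\Sigma$. The group $G$ acts on $\Gamma^*$, transitively on the edges. By Step 4, the lines coming from $C$ form a component of $\Gamma^*$. It is a $2k$-cycle of non-real points, together with its $k$ long diagonals, which are the real points.

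If $k\geq5$, each diagonal lies in two $4$-cycles and every other edge lies in just one. This contradicts transitivity. So $k=3$, the component is the complete bipartite graph $K_{3,3}$, and $c$ exchanges its two sides. Let $\ell_1,\ell_2,\ell_3$ be the lines on one side, and place the point $\ell_i\cap c\ell_j$ in position $(i,j)$. We obtain arrays as in Lemma \ref{lem:grid}, so $(K,U)$ is exceptional.
\end{proof}

\begin{example}\label{ex:exceptional}
Exceptional pairs exist for every $s=t=3k$. Let $F$ be totally real of degree $k$. Let $K_1/F$ be cubic with one complex place above each place of $F$, and let $K_2/F$ be cubic and totally real. Then $K=K_1\otimes_FK_2$ is a field of signature $(3k,3k)$. Let $U_i$ be the group of totally positive units of $K_i$ with norm $1$ to $F$, and put $U=U_1U_2$.

Group the $3k$ real embeddings of $K$ in threes, according to their restriction to $F$. By Proposition \ref{prop:norm}, the real logarithms of $U_1$ form a lattice in the space of vectors constant on each group. Those of $U_2$ form a lattice in the space of vectors with zero sum on each group. So $U$ is admissible.

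Above an embedding of $F$, the embeddings of $K$ are the pairs formed by an embedding of $K_1$ and one of $K_2$. The graphs of the six bijections between these two sets of embeddings are relations. Thus $\rho_3\geq6k=2s$, and $(K,U)$ is exceptional by Theorem \ref{thm:extremal}. For $k=1$ one can take $K_1=\Q(\sqrt[3]2)$ and $K_2=\Q(\cos\frac{2\pi}7)$. The resulting manifold has complex dimension $6$ and $b_3=7$.
\end{example}

\subsection{Cohomological characterization of pluriclosed manifolds}

The Hodge numbers of an exceptional manifold depend on $\Phi$. In each array, $\Phi$ contains exactly one of the entries $(i,j)$ and $(j,i)$ for $i\neq j$. So it orients the three sides of a triangle, either cyclically or not.

\begin{lemma}\label{lem:hodge}
Let $(K,U)$ be exceptional, and let $y$ be the number of arrays whose triangle is not cyclically oriented. Then $\hd{2,1}=2s-4y$ and $\hd{1,2}=2y$. Every value $0\leq y\leq s/3$ occurs for a suitable $\Phi$.
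\end{lemma}

\begin{proof}
The relations of length $3$ are the rows and the columns. If the vertex $i$ has out-degree $o$, the $i$-th row has type $(1+o,2-o)$ and the $i$-th column has type $(3-o,o)$. In the cyclic case the out-degrees are $1,1,1$, and all six relations have type $(2,1)$. Otherwise they are $2,1,0$, and there are two relations of each of the types $(3,0)$, $(2,1)$, $(1,2)$. Now apply \eqref{eq:low}. The orientations can be chosen freely.
\end{proof}

\begin{theorem}\label{thm:main}
For an Oeljeklaus-Toma manifold $X(K,U)$ of type $(s,t)$, the following are equivalent:
\begin{enumerate}
\item $X(K,U)$ carries a pluriclosed metric;
\item $b_3=\binom{b_1}{3}+b_1$;
\item $K$ is a cubic extension of a totally real field $F$, and $N_{K/F}(U)=1$;
\item $s=t$, $\hd{2,1}=s$ and $\hd{1,2}=0$.
\end{enumerate}
For a given $s$, the condition $\hd{1,2}=0$ can be dropped from {\rm(4)} if and only if $12\nmid s$.
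\end{theorem}

\begin{proof}
By Corollary \ref{cor:cubic}, (1) and (3) are both equivalent to $(K,U)$ being of norm type with $s=t$. They imply (2) and (4) by Theorem \ref{thm:extremal}(1), as was known from \cite{o20, ados}.

Assume (2), which by \eqref{eq:low} reads $\rho_3=s$. Theorem \ref{thm:range}(1) gives $3\geq2+s/t$, that is, $s\leq t$. By \eqref{eq:count},
$$3s=3\rho_3=r_3(s+2t)\geq3s\,r_3 .$$
Hence $r_3=1$ and $s=t$. By Step 2 of the proof of Theorem \ref{thm:extremal}, $(K,U)$ is of norm type, and (3) holds.

Assume now that $s=t$ and $\hd{2,1}=s$. Then $\rho_3>0$, so $(K,U)$ is of norm type or exceptional by Theorem \ref{thm:extremal}. In the exceptional case, $3\mid s$ and Lemma \ref{lem:hodge} gives $y=s/4$. This forces $12\mid s$ and $\hd{1,2}=s/2\neq0$. So (4) implies (3), and the condition $\hd{1,2}=0$ is superfluous when $12\nmid s$.

If $12\mid s$, take the pair of Example \ref{ex:exceptional} with $k=s/3$, and choose $\Phi$ with $y=s/4$. The resulting manifold has $s=t$ and $\hd{2,1}=s$. It carries no pluriclosed metric, because $b_3=\binom s3+2s$.
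\end{proof}

\begin{thebibliography}{ADOS24}

\bibitem[ADOS24]{ados} D. Angella, A. Dubickas, A. Otiman, J. Stelzig, On metric and cohomological properties of Oeljeklaus-Toma manifolds, {\em Publ. Mat.} 68 (2024), 219--239. Statements are numbered as in arXiv:2201.06377.

\bibitem[APV20]{apv} D. Angella, M. Parton, V. Vuletescu, Rigidity of Oeljeklaus-Toma manifolds, {\em Ann. Inst. Fourier} 70 (2020), 2409--2423.

\bibitem[DV22]{dv} \c S. Deaconu, V. Vuletescu, On locally conformally K\"ahler metrics on Oeljeklaus-Toma manifolds, arXiv:2202.08012.

\bibitem[Dub21]{dub} A. Dubickas, Units in number fields satisfying a multiplicative relation with application to Oeljeklaus-Toma manifolds, {\em Results Math.} 76 (2021).

\bibitem[IO19]{io19} N. Istrati, A. Otiman, De Rham and twisted cohomology of Oeljeklaus-Toma manifolds, {\em Ann. Inst. Fourier} 69 (2019), 2037--2066.

\bibitem[Kan25a]{kan1} S. Kanda, A characterization of Oeljeklaus-Toma manifolds in locally conformally K\"ahler geometry, arXiv:2502.12500.

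\bibitem[Kan25b]{kan2} S. Kanda, Several complex structures on the Oeljeklaus-Toma manifolds, arXiv:2506.17727.

\bibitem[Kas21]{k20} H. Kasuya, Remarks on Dolbeault cohomology of Oeljeklaus-Toma manifolds and Hodge theory, {\em Proc. Amer. Math. Soc.} 149 (2021).

\bibitem[Oel26]{oel} K. Oeljeklaus, Quasi-abelian Cousin groups of number fields: a Galois-orbit criterion and the complete list, arXiv:2611.30386.

\bibitem[OT05]{OT} K. Oeljeklaus, M. Toma, Non-K\"ahler compact complex manifolds associated to number fields, {\em Ann. Inst. Fourier} 55 (2005), 161--171.

\bibitem[Oti22]{o20} A. Otiman, Special Hermitian metrics on Oeljeklaus-Toma manifolds, {\em Bull. Lond. Math. Soc.} 54 (2022); arXiv:2009.02599.

\bibitem[OtT21]{ot21} A. Otiman, M. Toma, Hodge decomposition for Cousin groups and for Oeljeklaus-Toma manifolds, {\em Ann. Sc. Norm. Super. Pisa Cl. Sci.} 22 (2021); arXiv:1811.02541.

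\bibitem[Vul14]{v} V. Vuletescu, LCK metrics on Oeljeklaus-Toma manifolds versus Kronecker's theorem, {\em Bull. Math. Soc. Sci. Math. Roumanie} 57 (2014), 225--231.

\end{thebibliography}

\end{document}
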